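\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\bnd}{\mathsf{bnd}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\up}{\blacktriangle}
\newcommand{\down}{\blacktriangledown}

\title{Bisimilarity for Boolean Equation Systems,\\ One Equation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
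Keiren, Reniers and Willemse proved that Boolean equation systems whose
\emph{structure graphs} are bisimilar agree in their solutions. We derive this
theorem directly from the recursive definition of a solution. The core of the
argument is a short induction that deletes one equation at a time from either
system. It covers free variables and arbitrarily nested right-hand sides, and
it uses no normal forms, quotients, games or simultaneous fixed points. As an
application, the same induction yields the soundness of consistent consequence.
\end{abstract}

\section{Introduction}

A \emph{Boolean equation system}~\cite{Mad} is a list of least and greatest
fixed-point equations over the two truth values, in which earlier equations
take priority over later ones. Model checking and equivalence checking problems
can be encoded in such systems. The encodings tend to be large, so it pays to
reduce a system before solving it.

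For this purpose, Keiren, Reniers and Willemse~\cite{KRW} represent equation
systems by \emph{structure graphs} and minimise these modulo bisimilarity.
A well-formed graph $\G$ with root $t$ determines a system $\beta(\G)$ and a
formula $\varphi(t)$. Their main theorem~\cite[Theorem~5.9]{KRW} states that
bisimilar graphs $\G$ and $\G'$ satisfy, in every environment $\eta$,
\[
\sem{\varphi(t)}(\sem{\beta(\G)}\eta)=\sem{\varphi(t')}(\sem{\beta(\G')}\eta).
\]

The difficulty is that a solution is defined one equation at a time, whereas a
bisimulation may relate one equation to many, in any order within a rank. The
two recursions therefore cannot be followed in step. The known approaches first
replace the definition by another description of the solution. This raises a
question: \emph{can the theorem be proved by induction on the definition
itself?}

We show that it can. Call two related variables a \emph{conflict} if the first
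is true and the second is false. If the leading variable of either system takes
part in no conflict, we delete its equation. Otherwise the two leading
equations have the same rank, and hence the same sign. For a least fixed point,
the definition tells us to try $\false$ in the first system; for a greatest
fixed point, we try $\true$ in the second. Either trial removes an equation and
creates no new conflict, so induction applies.

\paragraph{Related Work}
We know of three routes to the theorem. Like our proof, each needs elementary
properties of solutions and a local step that matches the successors of related
vertices. They differ in what they need besides.

The proof in~\cite{KRW}, which extends~\cite{KW,RW}, eliminates free variables,
normalises the graphs and passes to a quotient. It then uses the existence of
solution-preserving choice functions~\cite[Proposition~3.36]{Mad}, and analyses
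lassoes by Gauss elimination.

A second route passes to parity games, where bisimilar vertices have the same
winner; see~\cite{CKW}. It needs a transfer of strategies and, above all, the
theorem that the winner of the game gives the solution of the
system~\cite{Mad}.

A third route follows the usual proof that the modal $\mu$-calculus is
invariant under bisimilarity. Beki\v{c}'s theorem~\cite{Bek} turns each block
of equally ranked equations into one simultaneous fixed point. One then aligns
the blocks of the two systems and argues by induction over them, with an
approximation or fixed-point transfer argument inside each block. The
abstraction theory of Baldan, K\"onig and Padoan~\cite{BKP} gives a general
form of this transfer. It compares systems with the same sequence of signs, so
the grouping into blocks must come first.

In our proof, Lemma~\ref{lem:main} replaces all of this additional material.
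That is the sense in which the proof is simpler: we compare what must be
established from the definitions, and not the lengths of the cited papers,
several of which have wider aims.

The closest ideas are Willemse's \emph{consistent correlations}~\cite{Wil} and
their one-sided version, the \emph{consistent consequence} of Gazda and
Willemse~\cite{GW}, formalised in Coq by van Delft, Geuvers and
Willemse~\cite{DGW}. Their soundness theorems contain the difficulty at hand,
so we do not use them. We do borrow the idea of comparing environments by
implication along a relation: conditions (a) and (b) of Lemma~\ref{lem:main}
are a two-system form of consistent consequence. Fixing one variable at its
extremal value and recursing is familiar from local model checking~\cite{Win}
and Gauss elimination~\cite{Mad}, and the facts in Section~\ref{sec:prelim} are
standard~\cite{Mad,NP}. Our contribution is the induction in
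Lemma~\ref{lem:main}, in which the two systems shrink independently. We are not
aware of an earlier use of it.

\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:graphs} recall equation systems and
structure graphs. Section~\ref{sec:main} proves the theorem, and
Section~\ref{sec:app} applies the same argument to consistent consequence.
Section~\ref{sec:closing} concludes. No proof below relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

The truth values are ordered by $\false<\true$. \emph{Formulae} are built from
$\true$, $\false$ and variables from a set $\X$, using $\wedge$ and $\vee$. An
\emph{environment} $\eta$ assigns a truth value to each variable, and
$\eta[X:=b]$ is $\eta$ with the value of $X$ set to $b$. Environments are
ordered pointwise by $\sqsubseteq$. The truth value $\sem{f}\eta$ of a formula
$f$ is monotone in $\eta$.

\begin{definition}\label{def:solution}
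An \emph{equation system} $\E$ is a finite sequence of equations
$(\sigma X=f_X)$, with $\sigma\in\{\mu,\nu\}$, whose left-hand variables are
distinct. These \emph{bound} variables form the set $\bnd(\E)$. Put
$b_\mu=\false$ and $b_\nu=\true$. The \emph{solution} $\sem{\E}\eta$ is the
environment given by $\sem{\epsilon}\eta=\eta$ for the empty system, and by
\[
\sem{(\sigma X=f)\,\F}\eta=\sem{\F}(\eta[X:=\sem{f}\zeta]),
\qquad\text{where }\zeta=\sem{\F}(\eta[X:=b_\sigma]).
\]
An \emph{outcome} of $\E$ is an environment of the form $\sem{\E}\eta$ for some
$\eta$.
\end{definition}

Two facts follow by induction on the length of $\E$. First, $\sem{\E}\eta$ is
monotone in $\eta$, because the recursive clause composes monotone maps.
Second, $\sem{\E}\eta$ agrees with $\eta$ outside $\bnd(\E)$, because only
bound variables are updated.

\begin{lemma}\label{lem:unfold}
Let $\theta$ be an outcome of $(\sigma X=f)\,\F$. Then:
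\begin{enumerate}
\item $\theta$ is an outcome of $\F$;
\item $\F$ has an outcome $\zeta$ with $\zeta(X)=b_\sigma$ and
$\theta(X)=\sem{f}\zeta$, where $\zeta\sqsubseteq\theta$ if $\sigma=\mu$, and
$\theta\sqsubseteq\zeta$ if $\sigma=\nu$;
\item $\theta(X)=\sem{f}\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\theta=\sem{\F}(\eta[X:=c])$ for some $\eta$, where
$c=\sem{f}\zeta$ and $\zeta=\sem{\F}(\eta[X:=b_\sigma])$. This gives (1). Since
$X\notin\bnd(\F)$, the two facts above give (2). If $c=b_\sigma$, then
$\theta=\zeta$ and (3) follows from (2). Otherwise, either $\sigma=\mu$ and
$\sem{f}\theta\ge\sem{f}\zeta=\true$, or $\sigma=\nu$ and
$\sem{f}\theta\le\sem{f}\zeta=\false$. In both cases
$\sem{f}\theta=c=\theta(X)$.
\end{proof}

By (1) and (3), an outcome of a system satisfies all of its equations.

A system is \emph{ranked} if each bound variable $X$ is given a number
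$r(X)\in\mathbb{N}$, such that ranks do not increase from left to right and the
sign is $\mu$ exactly when the rank is odd. Every system has a \emph{standard
ranking}: number its maximal blocks of like-signed equations from right to
left, starting at $0$ if the last sign is $\nu$ and at $1$ if it is $\mu$.

\section{Structure Graphs and Equation Systems}\label{sec:graphs}

The notions in this section are those of~\cite[Section~3]{KRW}.

\begin{definition}
A \emph{structure graph} $\G=\langle T,t,\to,d,r,\nearrow\rangle$ is a finite
directed graph $(T,\to)$ with a root $t$ and three partial labellings of its
vertices: a \emph{decoration} $d(u)\in\{\up,\down,\top,\bot\}$, a \emph{rank}
$r(u)\in\mathbb{N}$ and a \emph{free variable} ${\nearrow}(u)\in\X$. It is
\emph{BESsy} if:
\begin{itemize}
\item vertices labelled by $\top$, $\bot$ or a free variable have no successors;
\item the vertices with successors are exactly those labelled by $\up$, $\down$
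or a rank;
\item only vertices labelled by $\up$ or $\down$ have more than one successor;
\item no cycle consists of unranked vertices alone.
\end{itemize}
\end{definition}

We take every vertex to carry at least one label. This convention is implicit
in~\cite{KRW}; Remark~\ref{rem:blank} treats the case in which it is dropped.

\begin{definition}
A \emph{bisimulation} between $\G$ and $\G'$ is a relation
$R\subseteq T\times T'$ such that, whenever $(u,u')\in R$, the vertices $u$ and
$u'$ carry the same labels, each successor of $u$ is related to a successor of
$u'$, and each successor of $u'$ is related to a successor of $u$. The graphs
are \emph{bisimilar} if some bisimulation relates their roots.
\end{definition}

\subsection{From Structure Graphs to Equation Systems}

Let $\G$ be BESsy. Choose distinct variables $X_u$ for its ranked vertices $u$,
different from its free variables. Write $\bigsqcap F$ and $\bigsqcup F$ for
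the conjunction and the disjunction of a finite set $F$ of formulae. Their
bracketing is immaterial, as we only use truth values. The formula $\varphi(u)$
is given by the first clause that applies:
\[
\varphi(u)=
\begin{cases}
\bigsqcap\{\varphi(v)\mid u\to v\} & \text{if $d(u)=\up$ and $u$ is unranked},\\
\bigsqcup\{\varphi(v)\mid u\to v\} & \text{if $d(u)=\down$ and $u$ is unranked},\\
\true & \text{if $d(u)=\top$},\\
\false & \text{if $d(u)=\bot$},\\
Z & \text{if ${\nearrow}(u)=Z$},\\
X_u & \text{otherwise}.
\end{cases}
\]
The last clause applies precisely to the ranked vertices. The recursion
terminates because every cycle contains one of them. For ranked $u$, put
\[
\rhs(u)=
\begin{cases}
\bigsqcap\{\varphi(v)\mid u\to v\} & \text{if $d(u)=\up$},\\
\bigsqcup\{\varphi(v)\mid u\to v\} & \text{if $d(u)=\down$},\\
\varphi(v) & \text{otherwise, where $v$ is the only successor of $u$}.
\end{cases}
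\]
The system $\beta(\G)$ has an equation $(\sigma X_u=\rhs(u))$ for each ranked
$u$, with $\sigma=\mu$ exactly when $r(u)$ is odd. The equations are listed by
descending rank, with ties broken arbitrarily. Thus $\beta(\G)$ is a ranked
system, with $r(X_u)=r(u)$.

\subsection{From Equation Systems to Structure Graphs}\label{sec:sos}

The converse translation is needed only for Corollary~\ref{cor:systems}. Given
a system $\E$ and a formula $f$, take as vertices the bound variables of $\E$
and all subformulae of $f$ and of the right-hand sides of $\E$. The root is
$f$. The deduction rules of~\cite{KRW} give the following labels and
edges.\footnote{We read the second premise of their rule~(10) as a condition on
$f'$, as in the dual rule~(8).}
\begin{itemize}
\item The constants $\true$ and $\false$ are decorated by $\top$ and $\bot$. An
unbound variable has itself as its free variable.
\item A conjunction is decorated by $\up$, and its successors are the conjuncts
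obtained by flattening nested conjunctions. Disjunctions are treated dually,
with $\down$.
\item A bound variable $X$ has its standard rank. If $f_X$ is a conjunction or
a disjunction, then $X$ has the decoration and the successors of $f_X$.
Otherwise its only successor is $f_X$.
\end{itemize}
This graph is BESsy: the first three conditions hold by construction, and edges
from unranked vertices lead to proper subformulae. The part reachable from the
root is denoted $\langle f,\E\rangle$.

\section{Bisimilarity Implies Equal Solutions}\label{sec:main}

We first compare two equation systems along an arbitrary relation between
variables. We then check that a bisimulation supplies a suitable relation.

\begin{definition}
Fix $L\subseteq\X\times\X$. A \emph{conflict} of a pair of environments
$(\theta,\theta')$ is a pair $(X,X')\in L$ with $\theta(X)=\true$ and
$\theta'(X')=\false$.
\end{definition}

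Below, $f_X$ and $r$ refer to the system $\E$, and $f'_{X'}$ and $r'$ refer to
$\E'$. The two systems may share variables.

\begin{lemma}\label{lem:main}
Let $\E$ and $\E'$ be ranked systems. Suppose that every $(X,X')\in L$ that
lies in $\bnd(\E)\times\bnd(\E')$ satisfies:
\begin{enumerate}
\item[(a)] $r(X)=r'(X')$;
\item[(b)] $\sem{f_X}\rho\le\sem{f'_{X'}}\rho'$ whenever $(\rho,\rho')$ has no
conflict.
\end{enumerate}
Let $\theta$ and $\theta'$ be outcomes of $\E$ and $\E'$. If all conflicts of
$(\theta,\theta')$ lie in $\bnd(\E)\times\bnd(\E')$, then $(\theta,\theta')$
has no conflict.
\end{lemma}

\begin{proof}
We use induction on the total number of equations. Conditions (a) and (b)
persist when the first equation of either system is deleted. If a system is
empty, there is nothing to prove, so let
\[
\E=(\sigma X=f_X)\,\F,\qquad \E'=(\sigma' Y'=f'_{Y'})\,\F'.
\]
By Lemma~\ref{lem:unfold}(1), $\theta$ and $\theta'$ are also outcomes of $\F$
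and $\F'$. If no conflict has first component $X$, the induction hypothesis for
$\F$ and $\E'$ finishes the proof. If none has second component $Y'$, the
induction hypothesis for $\E$ and $\F'$ does.

It remains to rule out that there are conflicts $(X,X')$ and $(Y,Y')$, possibly
equal. Both would lie in $\bnd(\E)\times\bnd(\E')$. As first equations have the
highest rank, (a) gives
\[
r(X)\ge r(Y)=r'(Y')\ge r'(X')=r(X).
\]
Hence $r(X)=r'(Y')$, and so $\sigma=\sigma'$.
\begin{itemize}
\item \emph{Both signs are $\mu$.} Take the outcome $\zeta\sqsubseteq\theta$ of
$\F$ from Lemma~\ref{lem:unfold}(2). A conflict of $(\zeta,\theta')$ is also
one of $(\theta,\theta')$, and its first component is not $X$, since
$\zeta(X)=\false$. By the induction hypothesis for $\F$ and $\E'$, the pair
$(\zeta,\theta')$ has no conflict. By (b), and because $\theta'$ satisfies the
equations of $\E'$,
\[
\theta(X)=\sem{f_X}\zeta\le\sem{f'_{X'}}\theta'=\theta'(X').
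\]
So $(X,X')$ is not a conflict.

\item \emph{Both signs are $\nu$.} Dually, take the outcome
$\zeta'\sqsupseteq\theta'$ of $\F'$ from Lemma~\ref{lem:unfold}(2). A conflict
of $(\theta,\zeta')$ is also one of $(\theta,\theta')$, and its second
component is not $Y'$, since $\zeta'(Y')=\true$. By the induction hypothesis
for $\E$ and $\F'$, the pair $(\theta,\zeta')$ has no conflict. Therefore
\[
\theta(Y)=\sem{f_Y}\theta\le\sem{f'_{Y'}}\zeta'=\theta'(Y').
\]
So $(Y,Y')$ is not a conflict.
\end{itemize}
Both cases contradict the assumption.
\end{proof}

Now let $R$ be a bisimulation between BESsy graphs $\G$ and $\G'$. Related
vertices carry the same labels, so the same clauses of $\varphi$ and $\rhs$
apply to them. We take conflicts with respect to
\[
L=\{(\varphi(u),\varphi(u'))\mid (u,u')\in R
\text{ and $\varphi(u)$ is given by one of the last two clauses}\}.
\]

\begin{lemma}\label{lem:local}
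Suppose that $(\rho,\rho')$ has no conflict, and let $(u,u')\in R$. Then
$\sem{\varphi(u)}\rho\le\sem{\varphi(u')}\rho'$. If $u$ is ranked, then also
$\sem{\rhs(u)}\rho\le\sem{\rhs(u')}\rho'$.
\end{lemma}

\begin{proof}
For the first claim, we follow the recursion that defines $\varphi(u)$.
Constants coincide, and for variables the claim is the absence of a conflict.
Suppose that $\varphi(u)$ is true under $\rho$ and is given by the clause for
$\up$. Each successor $v'$ of $u'$ is related to a successor $v$ of $u$. As
$\varphi(v)$ is true under $\rho$, by induction $\varphi(v')$ is true under
$\rho'$; hence so is $\varphi(u')$. In the clause for $\down$, some successor
$v$ of $u$ has $\varphi(v)$ true under $\rho$. It is related to a successor
$v'$ of $u'$, and by induction $\varphi(v')$, and hence $\varphi(u')$, is true
under $\rho'$.

The same two arguments derive the second claim from the first when $u$ is
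decorated by $\up$ or $\down$. Otherwise $u$ and $u'$ have one successor each;
these are related, and the first claim applies to them.
\end{proof}

\begin{theorem}[Keiren, Reniers and Willemse]\label{thm:main}
Let $\G$ and $\G'$ be bisimilar BESsy structure graphs with roots $t$ and $t'$.
For every environment $\eta$,
\[
\sem{\varphi(t)}(\sem{\beta(\G)}\eta)=\sem{\varphi(t')}(\sem{\beta(\G')}\eta).
\]
\end{theorem}

\begin{proof}
Let $R$ be a bisimulation containing $(t,t')$, and put
$\theta=\sem{\beta(\G)}\eta$ and $\theta'=\sem{\beta(\G')}\eta$. The pairs in
$L$ are of two kinds. A pair $(X_u,X_{u'})$, arising from related ranked
vertices, consists of bound variables. It satisfies (a) because $R$ preserves
ranks, and (b) by Lemma~\ref{lem:local}. Any other pair is $(Z,Z)$ for a free
variable $Z$ of both graphs. This variable is bound in neither system, so
$\theta(Z)=\eta(Z)=\theta'(Z)$ and the pair is not a conflict.

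By Lemma~\ref{lem:main}, $(\theta,\theta')$ has no conflict, and
Lemma~\ref{lem:local} gives
$\sem{\varphi(t)}\theta\le\sem{\varphi(t')}\theta'$. The bisimulation $R^{-1}$
gives the reverse inequality.
\end{proof}

The theorem allows unreachable vertices, any choice of the variables $X_u$ and
any order within a rank. We can therefore apply it directly to given equation
systems.

\begin{corollary}\label{cor:systems}
If $\langle f,\E\rangle$ and $\langle f',\E'\rangle$ are bisimilar, then
$\sem{f}(\sem{\E}\eta)=\sem{f'}(\sem{\E'}\eta)$ for every $\eta$.
\end{corollary}

\begin{proof}
Let $\G$ be the whole graph built from $\E$ and $f$ in Section~\ref{sec:sos}.
Its ranked vertices are the bound variables of $\E$, so we may take $X_u=u$ and
order $\beta(\G)$ as $\E$ is ordered. By induction on $g$, each formula
$\varphi(g)$ is logically equivalent to $g$. Hence $\rhs(X)$ is equivalent to
$f_X$. Definition~\ref{def:solution} uses only the truth values of right-hand
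sides, so $\sem{\beta(\G)}\eta=\sem{\E}\eta$. Construct $\G'$ in the same way.
A bisimulation between the reachable parts is also one between $\G$ and $\G'$,
and Theorem~\ref{thm:main} applies.
\end{proof}

The next example shows why Lemma~\ref{lem:main} compares values in one
direction only. It comes from the graphs that motivate the use of a quotient
in~\cite[Example~5.8]{KRW}.

\begin{example}
Consider the systems
\[
(\nu W=W)\,(\mu X=Y\vee W)\,(\mu Y=X\vee W)
\quad\text{and}\quad
(\nu W'=W')\,(\mu X'=X'\vee W'),
\]
with $L=\{(W,W'),(X,X'),(Y,X')\}$. All five variables have solution $\true$.
While evaluating $X$, Definition~\ref{def:solution} passes through an
environment $\zeta$ with $\zeta(X)=\false$ and $\zeta(Y)=\true$. No value of
$X'$ agrees with both, so equality of related variables cannot be maintained
through the recursion. Yet $\zeta$ has no conflict with the solution of the
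second system.
\end{example}

\begin{remark}\label{rem:blank}
Read literally, the four BESsy conditions admit a vertex $u$ with no label and
no successor, for which $\varphi(u)$ would be an unbound variable $X_u$. The
theorem then fails for two such one-vertex graphs if
$\eta(X_u)\ne\eta(X_{u'})$. The text of~\cite{KRW} reserves the variables $X_u$
for ranked vertices, and graphs built from equation systems have no unlabelled
vertices. If one does admit them, our proof still applies whenever
$\eta(X_u)=\eta(X_{u'})$ for related unlabelled $u$ and $u'$: such pairs are
handled exactly like the pairs $(Z,Z)$.
\end{remark}

\section{Application}\label{sec:app}

Lemma~\ref{lem:main} also gives a short proof of the soundness of consistent
consequence~\cite{GW,DGW}. Let $\E$ be a ranked system and let
$C\subseteq\bnd(\E)\times\bnd(\E)$. An environment $\rho$ \emph{respects} $C$
if $\rho(X)\le\rho(Y)$ for all $(X,Y)\in C$. The relation $C$ is a
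\emph{consistent consequence} if each $(X,Y)\in C$ satisfies $r(X)=r(Y)$, and
$\sem{f_X}\rho\le\sem{f_Y}\rho$ for all $\rho$ that respect $C$.

\begin{corollary}
If $C$ is a consistent consequence on $\E$, then every outcome of $\E$ respects
$C$.
\end{corollary}

\begin{proof}
Let $L$ be the reflexive and transitive closure of $C$ on $\X$, and take
$\E'=\E$. Condition (a) is immediate. For (b), let $(\rho,\rho')$ have no
conflict. Put $\hat\rho(Y)=\true$ exactly when $\rho(X)=\true$ for some $X$
with $(X,Y)\in L$. Then $\hat\rho$ respects $C$, and
$\rho\sqsubseteq\hat\rho\sqsubseteq\rho'$. For bound variables with
$(X,Y)\in L$, following a $C$-chain from $X$ to $Y$ gives the middle inequality
in
\[
\sem{f_X}\rho\le\sem{f_X}\hat\rho\le\sem{f_Y}\hat\rho\le\sem{f_Y}\rho'.
\]
Finally, let $\theta$ be an outcome of $\E$. A conflict of $(\theta,\theta)$
has distinct components, so both are bound. By Lemma~\ref{lem:main} there is
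none.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

\paragraph{Summary}
We proved the main theorem of~\cite{KRW} from the definition of a solution. The
graphs enter through the local comparison in Lemma~\ref{lem:local}. The
alternation of fixed points is handled by one chain of inequalities between
ranks in Lemma~\ref{lem:main}. Neither graph is transformed, and no second
description of the solution is needed.

\paragraph{Outlook}
The induction uses that there are finitely many equations, and that one
evaluation at an extremal value determines a fixed point over two truth values.
It therefore does not extend as it stands to parameterised Boolean equation
systems, for which the methods of~\cite{Wil,BKP} remain appropriate. It would
be interesting to know whether a similar induction handles the stuttering
equivalences of~\cite{CKW}, where condition (b) can fail.

\end{document}
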